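\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lk}{Lk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{Eberhard equations for simple polytopes\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numbers $p_k$ of $k$-gonal facets of a simple $3$-polytope satisfy
$\sum(6-k)p_k=12$. We find, for every $d$, all polynomial equations satisfied
by the numbers of facets of each oriented combinatorial type in a simple convex
$d$-polytope. They follow from linear equations of three kinds: the pairing of
ridges, Euler's formula, and, for $d=4k+1$, one equation for each Pontrjagin
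number of dimension $4k$. We also prove an existence theorem. The differences
between the number of facets of each type and the number of their mirror images
can be prescribed, up to a common factor, if and only if they satisfy the
equations of the first and third kinds. For $d=4$ they can be prescribed
arbitrarily, and no factor is needed.
\end{abstract}

\section{Introduction}

Which collections of polytopes are the facets of a simple convex polytope? This
question goes back to the nineteenth century, see~\cite{E,Gr,PS}. Its most basic
part is to find the equations that the numbers of facets of the various
combinatorial types must satisfy. We begin with what is known.

In dimension $3$, Euler's formula gives
\begin{equation}\label{eb}
\sum_k(6-k)p_k=12,
\end{equation}
where $p_k$ is the number of $k$-gonal facets. V.~Eberhard~\cite{E} showed that
any nonnegative integers $p_k$, $k\ne6$, satisfying~\eqref{eb} are realized by a
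simple polytope with a suitable number of hexagons, see~\cite[\S13.3]{Gr}.

In higher dimensions M.~Perles and G.~Shephard~\cite{PS} found inequalities
which prevent certain polytopes from being the only type of facet of a polytope.
The linear equations for face numbers are those of Dehn and Sommerville, and the
linear equations for flag numbers were determined by M.~Bayer and
L.~Billera~\cite{BB}. For $d\ge4$, however, the type of a facet is not determined
by its face or flag numbers. Moreover, a facet may be {\it chiral}, that is,
different from its mirror image.

There is a parallel theory for manifolds. N.~Levitt and C.~Rourke~\cite{LR}
proved that Pontrjagin numbers of a combinatorial manifold are sums of
contributions of its vertex links. A.~A.~Gaifullin~\cite{G1} classified such
local formulae, and in~\cite{G2} he constructed manifolds with prescribed vertex
links, up to a multiple and up to mirror pairs. For the case of unoriented
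manifolds see L.~Yu~\cite{Y}. These results use arbitrary manifolds and arbitrary
triangulated spheres, most of which have no convex realization. So they leave
open the possibility that convexity imposes further equations, and they do not
produce polytopes.

We find all the equations for simple convex polytopes, in every dimension. We
also show that, up to a multiple, these equations are the only restrictions on
the excess of each facet type over its mirror image. The answer changes
between dimensions $4$ and $5$. In a simple $4$-polytope these excesses are
arbitrary. In a simple $5$-polytope they obey an equation that comes from the
first Pontrjagin class and, unlike~\eqref{eb}, cannot be written with integer
coefficients. We do not solve the full existence problem: we have no control over
the number of achiral facets and of mirror pairs, which play the role of
Eberhard's hexagons.

In section 2 we classify the linear equations. The main step is to show that the
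chain complex of spheres from~\cite{G1} has the same integral homology as its
subcomplex of polytopal spheres. Here we use a theorem of K.~Adiprasito and
I.~Izmestiev~\cite{AI}.

In section 3 we replace a linear combination of polytopes by a single polytope.
The difficulty is that a connected sum alters the facets where it is made. We
cancel these alterations by inclusion and exclusion. This gives the existence
theorem and also excludes nonlinear equations.

{\bf Terminology and notation.} Polytopes are convex, and $d\ge3$. A {\it sphere}
is an oriented simplicial PL sphere. It is {\it polytopal} if it is isomorphic to
the boundary of a simplicial polytope. Its {\it facets} are its maximal simplices.
Oriented polytopes and spheres are considered up to orientation preserving
combinatorial isomorphism. We write $-X$ for $X$ with the other orientation, and
call $X$ {\it achiral} if $X=-X$. The link $\Lk v$ of a vertex is oriented so that
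$(v_2,\dots,v_n)$ is positive whenever $(v,v_2,\dots,v_n)$ is. The barycentric
subdivision of $L$ is $L'$, the cone over $L$ is $CL$, and $I$ is a segment.

\section{Linear equations}

\subsection{Definitions and main results}

Let $\F_n$ be the set of types of oriented simple $n$-polytopes. Give the facets
of $P\in\F_d$ the boundary orientation, and let $p_F(P)$ be the number of facets
of type $F\in\F_{d-1}$. The finitely supported vector $p(P)=(p_F(P))$ is the
{\it facet vector} of $P$. A function $f:\F_{d-1}\to\Q$ is an {\it Eberhard
equation} if
$$
\langle f,p(P)\rangle=\sum_Ff(F)\,p_F(P)
$$
has the same value for all $P\in\F_d$. Let $E_d$ be the space of Eberhard
equations. A function $f$ is {\it even} if $f(-F)=f(F)$ and {\it odd} if
$f(-F)=-f(F)$. There are three sources of equations.

1) Each ridge of $P$ receives opposite orientations from the two facets that
contain it. So for any odd function $g$ on $\F_{d-2}$ the function
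$F\mapsto\sum_Rg(R)$, where $R$ runs over the facets of $F$, is an equation with
value $0$. These {\it ridge equations} form a space $R_d$.

2) Let $n_j(F)$ be the number of $j$-faces of $F$, where $F$ counts as a face of
itself. Put
$$
\kappa(F)=\sum_{j=0}^{d-1}\frac{(-1)^jn_j(F)}{d-j}.
$$
A $j$-face of $P$ lies in $d-j$ facets, so
$\langle\kappa,p(P)\rangle=1-(-1)^d$. For $d=3$ this is~\eqref{eb}.

3) To each class $q\in H^{d-1}(BO;\Q)$ corresponds an odd function $f_q$, a local
formula for $q$, see section 2.3. These {\it Pontrjagin equations} have value $0$
and form a space $\Pi_d$.

\begin{theorem}\label{main}
If $d$ is even, then $E_d=R_d$. If $d$ is odd, then
$$E_d=R_d\oplus\Q\kappa\oplus\Pi_d.$$
The dimension of $\Pi_d$ is the number of partitions of $k$ if $d=4k+1$, and is
zero otherwise.
\end{theorem}

\begin{theorem}\label{poly}
Let $\Phi$ be a polynomial in finitely many of the linear functions
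$\langle f,\cdot\rangle$, $f:\F_{d-1}\to\Q$. If $\Phi$ vanishes on the facet
vectors of all simple $d$-polytopes, then it vanishes on every finitely supported
rational vector satisfying the equations of Theorem~\ref{main}.
\end{theorem}

The {\it chirality vector} of $P$ is the function
$z_P(F)=p_F(P)-p_{-F}(P)$. Odd equations depend only on it, since
$\langle f,z_P\rangle=2\langle f,p(P)\rangle$ for odd $f$.

\begin{theorem}\label{exist}
Let $z:\F_{d-1}\to\Z$ be a finitely supported odd function.\\
1) The chirality vectors of simple $d$-polytopes form a group under addition.\\
2) Some positive integer multiple of $z$ is the chirality vector of a simple
$d$-polytope if and only if $\langle f,z\rangle=0$ for all $f\in R_d\oplus\Pi_d$.\\
3) If $d=4$, then $z$ itself is the chirality vector of a simple $4$-polytope.
\end{theorem}

\subsection{Even equations}

If $f\in E_d$ has value $c$, then so does $F\mapsto f(-F)$, as we see on replacing
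$P$ by $-P$. Hence $f$ is the sum of an even equation with value $c$ and an odd
equation with value $0$.

\begin{propos}\label{even}
The even Eberhard equations are the multiples of $\kappa$ if $d$ is odd, and are
zero if $d$ is even.
\end{propos}

\begin{proof}
Let $f$ be an even equation with value $c$. For a simple $k$-polytope $A$,
$0\le k\le d-1$, put $\varphi(A)=f(A\times I^{d-1-k})$. The facets of
$A\times I^{d-k}$ are $2(d-k)$ copies of $A\times I^{d-1-k}$ and the polytopes
$B\times I^{d-k}$, where $B$ is a facet of $A$. Thus
\begin{equation}\label{rec}
2(d-k)\varphi(A)+\sum_B\varphi(B)=c,
\end{equation}
the sum being empty for $k=0$. We have $n_k(A)=1$ and
$\sum_Bn_j(B)=(k-j)n_j(A)$. So induction on $k$ in~\eqref{rec} gives
$\varphi(A)=c\sum_{j\le k}a_{jk}n_j(A)$, with numbers $a_{jk}$ depending only on
$j$, $k$, and $d$. Taking $k=d-1$, we see that $f$ is determined by $c$. This
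settles the case of odd $d$, where $\kappa$ has value $2$.

Let $d$ be even. We must show that $c=0$. Summing over the facets of any
$P\in\F_d$, we get
\begin{equation}\label{lin}
c=c\sum_{j=0}^{d-1}(d-j)\,a_{j,d-1}\,n_j(P).
\end{equation}
Let $h_P(t)=\sum_{j=0}^dn_j(P)(t-1)^j$. For the products of simplices
$P_i=\Delta^i\times\Delta^{d-i}$, $0\le i\le d/2$, we have
$(1-t)^2h_{P_i}=1-t^{i+1}-t^{d-i+1}+t^{d+2}$. So the polynomials $h_{P_i}$ are
linearly independent, and they form a basis of the $(d/2+1)$-dimensional space of
polynomials with $t^dh(1/t)=h(t)$. This space contains $(t-1)^d$. Write
$(t-1)^d=\sum\lambda_ih_{P_i}$. Then $\sum\lambda_i=1$ and
$\sum\lambda_in_j(P_i)=0$ for $j<d$. Adding the equalities~\eqref{lin} for the
$P_i$ with weights $\lambda_i$ gives $c=0$.
\end{proof}

\subsection{The complex of spheres}

For $n\ge1$ let $T_n$ be the abelian group generated by the $(n-1)$-spheres, with
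the relations $[-L]=-[L]$ for all $L$ and $[L]=0$ for achiral $L$. This group is
free, and $T_1=T_2=0$. Put $T_0=0$ and
$$\partial[L]=\sum_v[\Lk v].$$
The link of each edge enters $\partial^2[L]$ twice, with opposite orientations.
So $T_*$ is a chain complex. We use the following results.

\begin{theorem}[Gaifullin~\cite{G1}]\label{gai}
For $n>0$ there is an isomorphism $H^n(BO;\Q)\to H^n(\Hom(T_*,\Q))$. If $f_q$ is a
cocycle representing the image of $q$, then
$\sum_vf_q(\Lk v)=\langle q(K),[K]\rangle$ for every closed oriented combinatorial
$n$-manifold $K$. Moreover, $H^4(\Hom(T_*,\Z))=0$.
\end{theorem}

\begin{theorem}[Adiprasito and Izmestiev~\cite{AI}]\label{ai}
Every PL sphere becomes polytopal after sufficiently many barycentric
subdivisions.
\end{theorem}

Vertex links of a polytopal sphere are polytopal. Hence the polytopal spheres
span a subcomplex $C_*\subset T_*$.

Polarity identifies $\F_n$ with the set of polytopal $(n-1)$-spheres. The facets
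of a simple polytope correspond to the vertex links of the sphere. An ordered
facet $(v_1,\dots,v_n)$ of the sphere corresponds to a complete flag
$F_{v_1}\supset F_{v_1}\cap F_{v_2}\supset\cdots$ of the polytope. We use this to
match orientations, so that the boundary orientation of $F_v$ corresponds to the
orientation of $\Lk v$. From now on we make this identification.

Odd functions on $\F_n$ are now the elements of $\Hom(C_n,\Q)$. The odd Eberhard
equations are the cocycles of degree $d-1$, and the ridge equations are the
coboundaries. Choose the cocycles $f_q$ to depend linearly on
$q\in H^{d-1}(BO;\Q)$. By definition, $\Pi_d$ consists of their restrictions to
$C_{d-1}$. For $q=p_1$ the cocycles are described explicitly in~\cite{G1}.

\subsection{Polytopal spheres}

Let $\beta[L]=[L']$. Barycentric subdivision was used as an operator on the
complex of spheres in~\cite{G2}. We need a homotopy between $\beta$ and the
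identity that preserves convexity.

\begin{propos}\label{hom}
There are homomorphisms $D:T_n\to T_{n+1}$ such that
$\partial D+D\partial=1-\beta$ and $D(C_n)\subset C_{n+1}$.
\end{propos}

\begin{proof}
Take the suspension of $L$ with poles $a$ and $b$, oriented so that $\Lk b=L$.
Make stellar subdivisions of the simplices $\sigma\cup\{a\}$, for all nonempty
$\sigma\in L$, in order of decreasing dimension. Call the new vertices $c_\sigma$
and the resulting sphere $DL$. Its simplices are
$$
\tau\cup\{b\},\qquad
\tau\cup\{c_{\sigma_1},\dots,c_{\sigma_k}\},\qquad
\{a,c_{\sigma_1},\dots,c_{\sigma_k}\},
$$
where $\tau\in L$ may be empty, $k\ge0$, and
$\tau\subseteq\sigma_1\subsetneq\dots\subsetneq\sigma_k$. Since $D(-L)=-DL$, we
obtain a homomorphism $T_n\to T_{n+1}$. Suspensions and stellar subdivisions of
polytopal spheres are polytopal, so $D(C_n)\subset C_{n+1}$.

We list the vertex links of $DL$. The links of $b$ and $a$ are $L$ and $-L'$.
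The link of a vertex $v\in L$ is $-D(\Lk_Lv)$. The isomorphism sends $c_{\{v\}}$
to $a$ and $c_{\rho\cup\{v\}}$ to $c_\rho$, and the sign comes from interchanging
$v$ and $b$.

The link of $c_\sigma$ is a join $X*Y$. Here $Y$ is spanned by the $c_\rho$ with
$\rho\supsetneq\sigma$, and $X$ is spanned by $a$, the vertices of $\sigma$, and
the $c_\rho$ with $\rho\subsetneq\sigma$. If $\sigma$ is a vertex, then $X$
consists of two points, and interchanging them reverses the orientation of $X*Y$.
Otherwise a transposition of two vertices of $\sigma$ induces an automorphism of
the sphere $X$. It acts by an odd permutation on the facet $\sigma$ of $X$, so it
reverses the orientation. In both cases the link is achiral.

Thus $\partial D[L]=[L]-[L']-D\partial[L]$.
\end{proof}

\begin{propos}\label{iso}
The inclusion $C_*\subset T_*$ induces an isomorphism in integral homology.
\end{propos}

\begin{proof}
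By Proposition~\ref{hom}, $\beta$ is a chain map that preserves $C_*$ and acts as
the identity on the homology of both complexes. By Theorem~\ref{ai}, every chain
in $T_*$ is sent into $C_*$ by a power of $\beta$. Hence a cycle $z\in T_n$ is
homologous to a cycle $\beta^kz\in C_n$.

Now let $z\in C_n$ and $z=\partial w$ with $w\in T_{n+1}$. Choose $k$ such that
$\beta^kw\in C_{n+1}$. Then $z$ is homologous in $C_*$ to
$\beta^kz=\partial\beta^kw$. So $z$ bounds in $C_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The even equations are given by Proposition~\ref{even}. The quotient of the space
of odd equations by $R_d$ is $H^{d-1}(\Hom(C_*,\Q))$. By Proposition~\ref{iso} and
Theorem~\ref{gai}, the map $q\mapsto f_q$ identifies $H^{d-1}(BO;\Q)$ with this
quotient. Finally, $H^*(BO;\Q)$ is a polynomial ring with one generator in each
positive degree divisible by $4$.
\end{proof}

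\begin{note}
The Pontrjagin equations depend on simplicity. Suppose that an odd function $f$
on all $(d-1)$-polytopes has zero sum over the facets of every $d$-polytope.
Applied to the pyramid over $F$, this expresses $f(F)$ as a sum of values of $f$
on the pyramids over the facets of $F$. So $f$ is a ridge equation.
\end{note}

\section{Construction of polytopes}

\subsection{Connected sums}

In sections 3.1 and 3.2 we work with polytopal $(d-1)$-spheres. For such a sphere
$L$, the vector $p(L)$ counts the vertex links of each type.

A connected sum of two spheres is obtained by deleting a facet from each and
identifying the boundaries of these facets by an orientation reversing bijection
of their vertices. A connected sum of polytopal spheres is polytopal,
see~\cite{RG}. Indeed, projective transformations turn both polytopes into flat
caps over the chosen facets, and any bijection between the vertices of two
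simplices is affine. Only the links of the identified vertices change.

We fix an auxiliary sphere $G$. Let $H$ be the barycentric subdivision of
$\partial\Delta^d$. Its facets correspond to the orderings of $d+1$ letters, and
the cyclic shifts of one ordering give pairwise disjoint facets. Choose three of
them, $\rho$, $\tau_0$, and $\tau_1$. Let $G$ be the connected sum of $H$ and $-H$
along the identity map of $\rho$. Interchanging the two halves gives an
orientation reversing involution $\theta$ of $G$. Put $\tau_2=\theta\tau_1$. The
facets $\tau_0$, $\tau_1$, $\tau_2$ are pairwise disjoint.

Call a sphere {\it prepared} if it is a connected sum of a polytopal sphere and
$G$, made at a facet of $G$ disjoint from $\tau_1\cup\tau_2$. The map $\theta$ is
an isomorphism $-G\to G$ preserving $\tau_1\cup\tau_2$. So if $L$ is prepared,
then $-L$ is prepared.

\begin{propos}\label{sum}
There is a vector $w$ with $w_F=w_{-F}$ for all $F$ that has the following
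property. For any prepared spheres $L_1,\dots,L_r$, $r\ge1$, there is a polytopal
sphere $L$ with
$$p(L)=p(L_1)+\dots+p(L_r)+(r-1)w.$$
\end{propos}

\begin{proof}
For $i<r$, join the facet $\tau_1$ of $L_i$ to the facet $\tau_2$ of $L_{i+1}$ by
means of $\theta$. No vertex takes part in two of these connected sums. For
$v\in\tau_1$, the links that disappear are $\Lk_Gv$ and
$\Lk_G\theta v=-\Lk_Gv$. The link that appears is the double of $\Lk_Gv$ along the
facet $\tau_1\setminus\{v\}$, and it is achiral. So each of the $r-1$ connected
sums adds the same vector $w$, and $w_F=w_{-F}$.
\end{proof}

Attaching $G$ to a given sphere may change its chiral links in an uncontrolled
way. The next proposition deals with this.

\begin{propos}\label{ie}
For every polytopal sphere $L$ there are prepared spheres $L_i$ and signs
$\varepsilon_i=\pm1$ such that $p(L)=\sum\varepsilon_ip(L_i)$ and
$\sum\varepsilon_i=1$.
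\end{propos}

\begin{proof}
Let $\sigma_1,\dots,\sigma_N$ be all the facets of $L$. Fix an orientation
reversing bijection $\sigma_i\to\tau_0$ for each $i$. For
$S\subseteq\{1,\dots,N\}$, let $L_S$ be obtained from $L$ by attaching a copy of
$G$ at each $\sigma_i$, $i\in S$. Then $L_\varnothing=L$, and all the other $L_S$
are prepared. We claim that
\begin{equation}\label{alt}
\sum_S(-1)^{|S|}p(L_S)=0.
\end{equation}
A vertex $v$ of $L$ is missed by some facet $\sigma_j$. Its link in $L_S$ does not
depend on whether $j\in S$, so its contributions to~\eqref{alt} cancel in pairs.
A vertex of the $i$th copy of $G$ lying outside $\tau_0$ is present exactly when
$i\in S$, and always has the same link. Since $N\ge2$, its contributions cancel as
well. Now solve~\eqref{alt} for $p(L_\varnothing)$ and note that
$\sum_{S\ne\varnothing}(-1)^{|S|+1}=1$.
\end{proof}

\subsection{Polynomial equations and chirality vectors}

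\begin{proof}[Proof of Theorem~\ref{poly}]
Every linear function on the space of finitely supported rational vectors has the
form $\langle f,\cdot\rangle$. So a vector $x$ that satisfies all Eberhard
equations lies in the affine hull of the facet vectors. By Proposition~\ref{ie},
we can write $x=\sum_{i=1}^s\lambda_ip(L_i)$ with prepared $L_i$ and
$\sum\lambda_i=1$. Consider the polynomial
$$
\Psi(m_1,\dots,m_s)=\Phi\Bigl(\sum_im_i\bigl(p(L_i)+w\bigr)-w\Bigr).
$$
Proposition~\ref{sum}, applied to $m_i$ copies of each $L_i$, shows that $\Psi$
vanishes whenever the $m_i$ are positive integers. Hence $\Psi=0$, and
$\Phi(x)=\Psi(\lambda_1,\dots,\lambda_s)=0$.
\end{proof}

Identify a finitely supported odd function $z:\F_{d-1}\to\Z$ with the chain
$\sum z(F)[F]\in C_{d-1}$, where the sum contains one type from each chiral mirror
pair. The chirality vector of the polytope corresponding to $L$ is then
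$\partial[L]$.

\begin{propos}\label{crit}
A chain $z\in C_{d-1}$ is the chirality vector of a simple $d$-polytope if and only
if it is a boundary in $T_*$.
\end{propos}

\begin{proof}
Necessity is clear. Let $z$ bound in $T_*$. By Proposition~\ref{iso}, it is an
integer combination of chains $\partial[L]$ with polytopal $L$. By
Proposition~\ref{ie}, we may take these spheres to be prepared. Reversing
orientations and repeating summands, we get $z=\sum_{i=1}^r\partial[L_i]$ with
prepared $L_i$. If $r=0$, then $z$ is realized by the simplex. Otherwise the sphere
$L$ of Proposition~\ref{sum} satisfies $\partial[L]=z$, because $w_F=w_{-F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}, parts 1 and 2]
Part 1 is immediate from Proposition~\ref{crit}. The group $C_{d-2}$ is free, so
$z$ satisfies the ridge equations if and only if $\partial z=0$. In this case, by
Theorem~\ref{gai}, it satisfies the Pontrjagin equations if and only if its class
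in $H_{d-1}(T_*)$ has finite order. Part 2 now follows from
Proposition~\ref{crit}.
\end{proof}

\begin{note}
The least admissible multiple of $z$ is the order of its class in $H_{d-1}(T_*)$.
We have not determined the torsion of this group for $d\ge5$. A related torsion
question for coloured triangulations of manifolds is considered in~\cite{DGP}.
\end{note}

\subsection{Dimensions four and five}

\begin{proof}[Proof of Theorem~\ref{exist}, part 3]
By Proposition~\ref{crit}, it suffices to show that every $2$-sphere bounds in
$T_*$. Any $2$-sphere is joined to the achiral sphere $\partial\Delta^3$ by
bistellar moves~\cite{P}. So we only need to show that $[L_2]-[L_1]$ bounds when
$L_2$ is obtained from $L_1$ by one move. We use the sphere associated with a move
in~\cite{G1}.

Let $\Delta$ be the tetrahedron on the four vertices involved in the move. The
complex $W=CL_1\cup\Delta\cup CL_2$, with two different cone points, is a
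$3$-sphere. With a suitable orientation, the links of the cone points are $-L_1$
and $L_2$. The link of any other vertex outside $\Delta$ is the suspension of a
polygon. The link of a vertex created or deleted by the move is $\partial\Delta^3$.
For each remaining vertex of $\Delta$, its links in $L_1$ and $L_2$ are polygons
that differ by the subdivision of one edge. Its link in $W$ consists of the cones
over these polygons and one triangle, and it has a reflection interchanging the
ends of that edge. Thus all links except those of the cone points are achiral, and
$\partial[W]=[L_2]-[L_1]$.
\end{proof}

In particular, every chiral simple $3$-polytope can be the only facet of a simple
$4$-polytope that is left without a mirror partner. One dimension higher this
fails, even when the ridges give no obstruction.

\begin{corr}
There is a chiral simple $4$-polytope $F$ with $z_F=0$ such that no simple
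$5$-polytope has chirality vector $m[F]$ with $m\ne0$.
\end{corr}

\begin{proof}
In the $9$-vertex triangulation of $\mathbb CP^2$ all vertex links are isomorphic
to one oriented sphere $L$, see~\cite{KB}. The links of edges cancel in pairs, so
$9\,\partial[L]=0$ and hence $\partial[L]=0$. By Theorem~\ref{gai},
$9f_{p_1}(L)=3$. Let $F$ correspond to a polytopal iterated barycentric
subdivision of $L$. By Proposition~\ref{hom}, $[F]$ is a cycle homologous to $[L]$.
So $z_F=0$ and $f_{p_1}(F)=1/3$. Therefore $F$ is chiral and $m[F]$ violates the
Pontrjagin equation.
\end{proof}

\begin{corr}
Every odd Eberhard equation for simple $5$-polytopes whose coefficients have a
common denominator is a ridge equation.
\end{corr}

\begin{proof}
The complexes $C_*$ and $T_*$ are free. So Proposition~\ref{iso} and
Theorem~\ref{gai} give $H^4(\Hom(C_*,\Z))=0$.
\end{proof}

\end{document}
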